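\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\End}{\operatorname{End}}
\newcommand{\osc}{\operatorname*{osc}}
\newcommand{\avg}{\operatorname*{avg}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\oM}{\overline{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bE}{\mathbb{E}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\title{The Dirichlet problem for Hermitian Yang--Mills metrics on Hilbert bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\parskip=6pt
\maketitle

\begin{abstract}
We solve the Dirichlet problem for Hermitian Yang--Mills metrics on holomorphic Hilbert bundles over compact hermitian manifolds with boundary, in every dimension. We also determine the domains on which the problem is solvable for all continuous data, solve it for log-integrable data, and prove a Fatou theorem.
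\end{abstract}

\section{Introduction}

Throughout, $V\neq0$ is a complex Hilbert space, $\End V$ is its algebra of bounded operators, and $\End^+V$ is the cone of positive invertible operators. Regularity of operator valued maps refers to the operator norm. Let $\oM$ be a compact connected complex manifold of dimension $n\geq1$ with nonempty smooth boundary, and $g$ a hermitian metric on it. The complex structure and $g$ are smooth up to $\partial M$. A holomorphic Hilbert bundle $E\to\oM$ is a smooth bundle with fiber $V$, together with a $\bar\partial$-operator that is smooth up to $\partial M$ and admits local holomorphic trivializations over the interior $M$. In such a trivialization a hermitian metric is $h(v,w)=\gen{Pv,w}$, with $P$ taking values in $\End^+V$. Contracting the curvature $\bar\partial(P^{-1}\partial P)$ with $g$ gives the mean curvature
\begin{equation}\label{eq:K}
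K^h=K^P=P^{-1}\big(g^{i\bar j}P_{\bar j}P^{-1}P_i-\Box P\big),\qquad \Box=g^{i\bar j}\partial_i\partial_{\bar j}.
\end{equation}
Here $P_i=\partial P/\partial z^i$, $P_{\bar j}=\partial P/\partial\bar z^j$, and repeated indices are summed. A $C^2$ metric with $K^h=0$ is called Hermitian Yang--Mills (HYM). For $n=1$ this means that $h$ is flat. For $\dim V=1$ it means that $\log P$ is harmonic; harmonicity will always refer to $\Box$.

\begin{thm}\label{thm:main}
Let $E\to\oM$ be a holomorphic Hilbert bundle and $F$ a continuous hermitian metric on $E|_{\partial M}$. Then $F$ has exactly one continuous extension to a metric $h$ on $E$ that is HYM over $M$. Moreover:
\begin{enumerate}
\item[(a)] If $F$ is $C^{k,\alpha}$ ($k=0,1,\dots$ and $0<\alpha<1$) or $C^\infty$, then so is $h$ on $\oM$.
\item[(b)] If $F$, $g$, and the structures of $\oM$ and $E$ are real analytic, then so is $h$ on $\oM$.
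\item[(c)] If $E=\oM\times V$ and $F$ takes values in a unital $C^*$-subalgebra $\cA\subset\End V$, then so does the solution.
\end{enumerate}
\end{thm}

For $\dim V<\infty$ the problem is well understood. On the disc it is the factorization problem of Wiener and Masani \cite{WM}. Donaldson \cite{Don} solves it over K\"ahler manifolds, and Zhang \cite{Zh} over hermitian manifolds. Coifman and Semmes \cite{CS} treat regular domains in $\mathbb C^n$ by a Perron process; see also S\l odkowski's harmonic interpolation \cite{Sl}.

For $\dim V=\infty$, the earlier results known to us have a one dimensional base and a trivial bundle. Devinatz \cite{Dev} and Douglas \cite{Dou} consider measurable data on the circle, and Lempert \cite{L2} considers continuous and H\"older data. The closest result is due to Wu \cite{Wu}, who proves Theorem \ref{thm:main}, with (a) and (b), for $n=1$ and $E=\oM\times V$. These works use the local factorization $P=H^*H$, with $H$ holomorphic, which a HYM metric in general does not have when $n\geq2$. The finite rank proofs, in turn, use traces and compactness of bounded sets of matrices. (Hermitian--Einstein Hilbert bundles also appear in recent work of Liu and Ma \cite{LM} on the Narasimhan--Seshadri theorem.)

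Our proof has three ingredients. The first is an interior estimate in operator norm that is independent of the rank. The second is the continuity method, which we run as in \cite{Wu}, but only on coordinate balls. The third is a noncommutative form of Poincar\'e's sweeping. It passes from balls to arbitrary bundles and domains, and it converges without any compactness, because its steps are dominated by those of the scalar sweeping.

The method also identifies the admissible domains. A domain $\Omega\subset M$ is called regular if every continuous real function on $\partial\Omega$ has a continuous harmonic extension to $\overline\Omega$. Closures are taken in $\oM$. Any relatively compact domain in a connected noncompact hermitian manifold can be placed inside some $\oM$.

\begin{thm}\label{thm:wiener}
Let $E\to\oM$ be a holomorphic Hilbert bundle and $\Omega\subset M$ a domain. Every continuous metric on $E|_{\partial\Omega}$ extends to a continuous metric on $E|_{\overline\Omega}$, HYM over $\Omega$, if and only if $\Omega$ is regular. The extension is unique.
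\end{thm}

Finally, on trivial bundles with separable fiber we can drop both the regularity of $\Omega$ and the continuity of $F$. Let $\mu_x$ be the harmonic measure of $\Omega$ at $x$. The space $L^1(\partial\Omega)=L^1(\mu_x)$ does not depend on $x$, and for $\phi$ in it we put $\cH[\phi](x)=\int\phi\,d\mu_x$.

\begin{thm}\label{thm:meas}
Suppose $V$ is separable and $\Omega\subset M$ is any domain.
\begin{enumerate}
\item[(a)] If $F:\partial\Omega\to\End^+V$ is weakly measurable and $\|\log F\|\in L^1(\partial\Omega)$, there is a unique HYM metric $P:\Omega\to\End^+V$ such that, for both signs,
\begin{equation}\label{eq:outer}
\log\gen{P^{\pm1}v,v}\leq\cH\big[\log\gen{F^{\pm1}v,v}\big],\qquad 0\neq v\in V.
\end{equation}
\item[(b)] Let $\Omega=M$, and identify data that agree almost everywhere. Then $F\mapsto P$ is a bijection onto the set of HYM metrics that satisfy $\|\log P\|\leq\cH[\phi]$ for some $\phi\in L^1(\partial M)$. At almost every boundary point, $P$ tends to $F$ nontangentially in the strong operator topology.
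\end{enumerate}
\end{thm}

For $\dim V=1$, \eqref{eq:outer} says $\log P=\cH[\log F]$. So (a) is a noncommutative Perron--Wiener--Brelot theorem, under the hypothesis that is already necessary in rank one. Norm convergence fails in (b): on the disc, $P=\operatorname{diag}(e^{\operatorname{Re}z^m})_{m\geq1}$ has no radial limit in norm.

Section \ref{sec:pre} contains the maximum principles and section \ref{sec:est} the a priori estimates. Theorems \ref{thm:main} and \ref{thm:wiener} are proved in section \ref{sec:pf}. Theorem \ref{thm:meas} is proved in section \ref{sec:meas}, the only place where probability is used.

\section{Preliminary lemmas}\label{sec:pre}

The operator $\Box$ is real and elliptic, with smooth coefficients and no term of order zero. We use the scalar Schauder and $W^{2,p}$ theories \cite[Chapters 6 and 9]{GT}, and the fact that harmonic extension is bounded from $C^{k,\alpha}(\partial M)$ to $C^{k,\alpha}(\oM)$ for every $k\geq0$ \cite{GH}. We fix $\psi\in C^\infty(\oM)$ with
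\[
\Box\psi=-1,\qquad \psi|_{\partial M}=0,\qquad\text{so that }\psi\geq0.
\]

Scalar H\"older estimates carry over to maps $u$ into a real Banach space $W$. Indeed, suppose $\|\ell\circ u\|_{k,\alpha}\leq C$ for all $\ell$ in the unit ball of $W^*$. Then the successive difference quotients of $u$ are uniformly Cauchy, so $u$ is $C^{k,\alpha}$ with a comparable bound (cf.\ \cite[section 2]{L2}). Solvability carries over as well. The value at a point of the solution of a scalar Dirichlet problem is obtained by integrating the data against finite measures, and the same Bochner integrals define a $W$-valued solution. Thus
\begin{equation}\label{eq:iso}
C^{2,\alpha}(\oM,W)\ni u\mapsto(\Box u,u|_{\partial M})\in C^{0,\alpha}(\oM,W)\times C^{2,\alpha}(\partial M,W)
\end{equation}
is an isomorphism. The same holds for any scalar elliptic operator with the properties listed above. Applying interior regularity repeatedly to \eqref{eq:K} shows that HYM metrics are smooth.

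For continuous real functions $u,f$ we write $\Box u\geq f$ if $\Box\varphi(x)\geq f(x)$ whenever $\varphi$ is $C^2$ and $u-\varphi$ has a local maximum at $x$. If $f=0$, we call $u$ subharmonic. Subharmonic functions obey the maximum principle, as one sees from $u-\varepsilon\psi$.

For two metrics $h,h'$ we define pointwise
\[
\lambda(h,h')=\log\sup_{v\neq0}\frac{h(v,v)}{h'(v,v)},\qquad d(h,h')=\max\big(\lambda(h,h'),\lambda(h',h)\big).
\]
On each fiber $d$ is a complete distance, known as Thompson's metric. On a set $\{\kappa^{-1}\leq P\leq\kappa\}$ it is comparable to the norm distance. We write $|K^h|$ for the operator norm of $K^h$ with respect to $h$.

In a holomorphic trivialization put $A_i=A_i^P=P^{-1}P_i$. The linearization of $P\mapsto-PK^P$ is
\[
L_P\eta=\Box\eta-g^{i\bar j}\big(A_j^*\eta_i+\eta_{\bar j}A_i-A_j^*\eta A_i\big).
\]
Expanding the right side verifies, for any second metric $Q$, the identity
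\begin{equation}\label{eq:LPQ}
L_PQ=g^{i\bar j}(A^Q_j-A^P_j)^*Q(A^Q_i-A^P_i)-QK^Q.
\end{equation}
The next lemma adapts the maximum principles of \cite{L1} and \cite{Wu} to mean curvature.

\begin{lem}\label{lem:max}
(a) If $h,h'$ are $C^2$ metrics, then $\Box\lambda(h,h')\geq-|K^h|-|K^{h'}|$. The same holds for $d(h,h')$.

(b) If $P$ is HYM and $\eta=\eta^*$ is $C^2$, then $S=\sup_{v\neq0}\gen{\eta v,v}/\gen{Pv,v}$ satisfies $\Box S\geq-\|P^{-1}\|\,\|L_P\eta\|$.
\end{lem}

\begin{proof}
The functions in question are continuous. Work in a chart centered at a given point, and in (a) let $Q$ and $P$ represent $h$ and $h'$. For $v$ with $\gen{P(0)v,v}=1$, put $s(z)=v-z^iA^P_i(0)v$. At $0$, for any $\eta$,
\[
\partial_i\gen{\eta s,s}=\gen{(\eta_i-\eta A_i^P)v,v},\qquad \Box\gen{\eta s,s}=\gen{(L_P\eta)v,v}.
\]
In particular $\gen{Ps,s}$ has zero gradient at $0$, and $\Box\gen{Ps,s}=-\gen{PK^Pv,v}$ there.

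In case (b), let $u_v=\gen{\eta s,s}/\gen{Ps,s}$. Then $\Box u_v(0)=\gen{(L_P\eta)v,v}$. In case (a), let $u_v=\log\gen{Qs,s}-\log\gen{Ps,s}$ and $\xi_i=(A^Q_i-A^P_i)v$. By \eqref{eq:LPQ}, at $0$ we have
\begin{equation}\label{eq:CS}
\Box\log\gen{Qs,s}=\frac{g^{i\bar j}\gen{Q\xi_i,\xi_j}}{\gen{Qv,v}}-\frac{g^{i\bar j}\gen{Q\xi_i,v}\overline{\gen{Q\xi_j,v}}}{\gen{Qv,v}^2}-\frac{\gen{QK^Qv,v}}{\gen{Qv,v}}.
\end{equation}
The Cauchy--Schwarz inequality gives $\Box u_v(0)\geq-|K^h|-|K^{h'}|$.

In both cases the scalar functions $u_v$ are bounded in $C^2$ on a fixed ball, with equicontinuous second derivatives. Choose $v_\nu$ so that $u_{v_\nu}(0)$ tends to the supremum, and pass to a subsequence converging in $C^2$. The limit touches $\lambda$, respectively $S$, from below at $0$ and satisfies the asserted inequality there. Hence so does any $C^2$ function touching from above. Finally, such inequalities are preserved by taking the maximum of two functions.
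\end{proof}

As a consequence, if $h,h'$ are continuous on $\overline\Omega$ and HYM on $\Omega$, then
\begin{equation}\label{eq:contr}
\max_{\overline\Omega}d(h,h')=\max_{\partial\Omega}d(h,h').
\end{equation}

\begin{lem}\label{lem:sub}
If $P$ is HYM and $v,w\in V$, $v\neq0$, then $\gen{P^{\pm1}v,v}$, their logarithms, and
\begin{equation}\label{eq:q}
q_{v,w}=\gen{P^{-1}(Pv-w),Pv-w}=\gen{Pv,v}-2\operatorname{Re}\gen{v,w}+\gen{P^{-1}w,w}
\end{equation}
are subharmonic.
\end{lem}

\begin{proof}
The equation $\Box P=g^{i\bar j}P_{\bar j}P^{-1}P_i$ implies $\Box(P^{-1})=g^{i\bar j}(P^{-1})_iP(P^{-1})_{\bar j}$. Both right sides are nonnegative operators. The claim about logarithms follows from the Cauchy--Schwarz inequality, as in \eqref{eq:CS}.
\end{proof}

\section{A priori estimates}\label{sec:est}

Below, $B_r$ denotes a ball of radius $r\leq1$ in a coordinate patch in which $\Box$ is uniformly elliptic and its coefficients have bounded derivatives. The center is placed at $0$. Constants may depend on these bounds, but never on $V$. Our goal is the following.

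\begin{thm}\label{thm:int}
If $P:B_\rho\to\End^+V$ is HYM and $\kappa^{-1}\leq P\leq\kappa$, then
\[
\|D^mP(0)\|\leq C(m,\kappa)\rho^{-m},\qquad m=1,2,\dots.
\]
\end{thm}

For an interior estimate in finite rank, see \cite{BS}. We first consider small oscillation, where an estimate in the style of Heinz \cite{He} holds in any Banach space and in any smooth coordinates.

\begin{lem}\label{lem:heinz}
There is a constant $C_0$ with the following property. Suppose $u\in C^2(\overline{B_r},W)$ satisfies $\|\Box u\|\leq a\|Du\|^2+b$, where $a,b\geq0$, and put $\sigma=\osc_{B_r}u+br^2$. If $16C_0^2a\sigma<1$, then $r\|Du(0)\|\leq4C_0\sigma$.
\end{lem}

\begin{proof}
We take $C_0$ from the linear estimate
\[
\|Du(x)\|\leq C_0\Big(t^{-1}\osc_{B(x,t)}u+t\sup_{B(x,t)}\|\Box u\|\Big).
\]
We may assume $\sigma>0$. Let $G$ be the maximum of $(r-|x|)\|Du(x)\|$, and suppose $G>4C_0\sigma$. At a maximum point $x$ put $\delta=r-|x|$. Let $\theta=2C_0\sigma/G<1/2$. On $B(x,\theta\delta)$ we have $\|Du\|\leq2G/\delta$. Therefore
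\[
G\leq C_0(\sigma/\theta+4a\theta G^2)=G/2+8C_0^2a\sigma G<G,
\]
which is absurd.
\end{proof}

It remains to show that a two-sided bound forces small oscillation. We argue one vector at a time. Subharmonicity of $\gen{Pv,v}$ yields a scale, depending on $v$, at which $Pv$ is close to a constant in mean. The function \eqref{eq:q} turns this into a pointwise bound, which persists on all smaller balls.

\begin{lem}\label{lem:osc}
Given $\varepsilon>0$ and $\kappa$, there is $\delta>0$ such that every $P$ as in Theorem \ref{thm:int} satisfies $\osc_{B_{\delta\rho}}P\leq\varepsilon$.
\end{lem}

\begin{proof}
After halving $\rho$, we may assume $P$ is smooth on $\overline{B_\rho}$. Fix a unit vector $v$, and put $f=Pv$, $p=\gen{Pv,v}$, and $m(r)=\sup_{B_r}p$. Constants $C$ may depend on $\kappa$, but not on $v$. We have
\[
\sum_i\|f_i\|^2\leq Cg^{i\bar j}\gen{P^{-1}f_i,f_j}=C\,\Box p.
\]
Let $N$ be a positive integer. As $0\leq m\leq\kappa$, one of the radii $r=4^{-1}\rho,\dots,4^{-N}\rho$ satisfies $m(4r)-m(r)\leq\kappa/N$. The function $m(4r)-p$ is nonnegative and superharmonic on $B_{4r}$. The weak Harnack inequality \cite[Theorem 8.18]{GT} bounds its average:
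\[
\avg_{B_{2r}}\,(m(4r)-p)\leq C\inf_{B_r}(m(4r)-p)\leq C/N.
\]
Multiply $\Box p=\Box(p-m(4r))$ by a standard cutoff function that is supported in $B_{2r}$ and equals $1$ on $B_r$. Two integrations by parts give
\begin{equation}\label{eq:energy}
r^2\avg_{B_r}\sum_i\|f_i\|^2\leq C/N.
\end{equation}

Write $f=\varphi+e$ on $B_r$, where $\varphi$ is harmonic for the Euclidean Laplacian and $e=0$ on $\partial B_r$. Integration by parts shows that $\sum_i\int\gen{\varphi_i,e_i}=0$ and $\int\|De\|^2=4\sum_i\int\|e_i\|^2$. Hence $\int\|De\|^2\leq4\sum_i\int\|f_i\|^2$. By \eqref{eq:energy} and Poincar\'e's inequality, $\avg_{B_r}\|e\|^2\leq C/N$.

Put $w=\varphi(0)$ and let $0<\theta\leq1/4$. Since $\|\varphi\|\leq\kappa$, we have $\|\varphi-w\|\leq C\theta$ on $B_{2\theta r}$. Now $q_{v,w}$ is subharmonic and comparable to $\|f-w\|^2$. The local maximum principle \cite[Theorem 9.20]{GT} therefore gives
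\[
\sup_{B_{\theta r}}\|f-w\|^2\leq C\avg_{B_{2\theta r}}\|f-w\|^2\leq C\big(\theta^2+\theta^{-2n}/N\big).
\]
Choose first $\theta$ and then $N$ so that the right side is at most $\varepsilon^2/4$. These choices do not depend on $v$. With $\delta=4^{-N}\theta$, we get $\osc_{B_{\delta\rho}}Pv\leq\varepsilon$ for every unit vector $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
We have $\|\Box P\|\leq C\kappa\|DP\|^2$. Lemmas \ref{lem:osc} and \ref{lem:heinz}, applied around each point of $B_{\rho/2}$, give $\|DP\|\leq C/\rho$ there. Rescale to $\rho=1$. Then $\Box P$ is bounded on $B_{1/2}$, so $P$ is bounded in $C^{1,\alpha}$ on a smaller ball. Schauder estimates and induction bound the higher derivatives.
\end{proof}

\begin{cor}\label{cor:lim}
Let $P_\nu$ be HYM, with $P_\nu^{\pm1}$ locally uniformly bounded. If $P_\nu(x)\to P(x)$ strongly for each $x$, then $P$ is HYM.
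\end{cor}

\begin{proof}
All derivatives of $P_\nu$ are locally uniformly bounded. So for each $v$, $P_\nu v\to Pv$ locally uniformly, and by interpolation all derivatives converge. Locally $\|D^m(Pv)\|\leq C_m\|v\|$, and Taylor's formula shows that $P$ is smooth in norm. We also have $P_\nu^{-1}\to P^{-1}$ strongly. Multiplication is strongly continuous on bounded sets, so we can pass to the limit in \eqref{eq:K}.
\end{proof}

We also need the higher dimensional form of the linear estimate in \cite[section 3]{Wu}.

\begin{lem}\label{lem:lin}
Let $P\in C^{2,\alpha}(\oM,\End^+V)$ be HYM. If $\eta=\eta^*\in C^{2,\alpha}(\oM,\End V)$ vanishes on $\partial M$, then $\|\eta\|_{2,\alpha}\leq C\|L_P\eta\|_{0,\alpha}$. The constant depends on $P$ only through bounds for $\|P\|_{2,\alpha}$ and $\|P^{-1}\|_0$.
\end{lem}

\begin{proof}
By \eqref{eq:iso}, $\|\eta\|_{2,\alpha}\leq C(\|L_P\eta\|_{0,\alpha}+\|\eta\|_{1,\alpha})$. Interpolation lets us replace $\|\eta\|_{1,\alpha}$ by $\|\eta\|_0$. By Lemma \ref{lem:max}(b) and the maximum principle, $\pm\eta\leq\|P^{-1}\|_0\|L_P\eta\|_0\,\psi P$, which bounds $\|\eta\|_0$.
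\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:wiener}}\label{sec:pf}

Boundary regularity comes first. In a smooth trivialization the $\bar\partial$-operator is $\bar\partial+\beta$, and the Chern connection form is $P^{-1}\partial P-P^{-1}\beta^*P+\beta$. So in smooth coordinates, up to the boundary, the HYM equation reads
\begin{equation}\label{eq:N}
\Box P=N(x,P,DP).
\end{equation}
Here $N$ is a noncommutative polynomial in $P$, $P^{-1}$, and $DP$, with smooth coefficients and of degree at most two in $DP$. We measure metrics in a fixed finite family of such trivializations.

\begin{lem}\label{lem:reg}
Let $h$ be continuous on $\oM$ and HYM on $M$. If $F=h|_{\partial M}$ is $C^{k,\alpha}$, then $h$ is $C^{k,\alpha}$ on $\oM$, and $\|h\|_{k,\alpha}$ is bounded in terms of $\|F\|_{k,\alpha}$ and $\|F^{-1}\|_0$.
\end{lem}

\begin{proof}
Fix a smooth metric $h_0$ on $E$. By Lemma \ref{lem:max}, $d(h,h_0)\leq\max_{\partial M}d(F,h_0)+C\psi$. This bounds $P^{\pm1}$, and Theorem \ref{thm:int} bounds the derivatives away from $\partial M$.

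Suppose $k=0$, and let $y\in\partial M$. Extend $F(y)$ as a constant in one of the trivializations, and glue it to $h_0$ with a cutoff function. This gives metrics $h_y$ that are uniformly positive, uniformly bounded in $C^2$, and satisfy $d(F,h_y)\leq C\dist(\cdot,y)^\alpha$ on $\partial M$. Let $u_y$ be the harmonic extension of $\dist(\cdot,y)^\alpha|_{\partial M}$. It vanishes at $y$ and is bounded in $C^{0,\alpha}(\oM)$ uniformly in $y$. By Lemma \ref{lem:max},
\[
d(h,h_y)\leq C(u_y+\psi)\leq C\dist(\cdot,y)^\alpha\quad\text{on }\oM.
\]
Let $x$ have small distance $\delta$ from $\partial M$. It follows that $P$ has oscillation at most $C\delta^\alpha$ on a ball about $x$ of radius comparable to $\delta$. Since $\|\Box P\|\leq C(\|DP\|^2+1)$, Lemma \ref{lem:heinz} gives
\begin{equation}\label{eq:grad}
\|DP(x)\|\leq C\delta^{\alpha-1}.
\end{equation}
Two nearby points at distance $t$ can be joined by a path that moves inward by $t$, then across, then back. Integrating \eqref{eq:grad} along it gives the $C^{0,\alpha}$ bound.

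Suppose $k\geq1$. Put $p=2n/(1-\alpha)$, and choose $\gamma<1$ with $(2-2\gamma)p<1$. Since $F$ is $C^{0,\gamma}$, \eqref{eq:grad} holds with $\gamma$ in place of $\alpha$. Let $\chi$ be a cutoff function supported in a trivializing chart, $\ell$ a real functional of norm one, and $u=\ell(\chi P)$. Then $|\Box u|\leq C\delta^{2\gamma-2}\in L^p$. So $u$ is the sum of a function in $W^{2,p}\cap W^{1,p}_0\subset C^{1,\alpha}$ and the harmonic extension of $\ell(\chi F)$. Both are bounded in $C^{1,\alpha}$ independently of $\ell$. This settles $k=1$. The right side of \eqref{eq:N} is now $C^{0,\alpha}$, and Schauder theory gives the cases $k\geq2$ by induction.
\end{proof}

\begin{lem}\label{lem:an}
In Lemma \ref{lem:reg}, if all the data are real analytic, then $h$ is real analytic on $\oM$.
\end{lem}

\begin{proof}
We use the parameter trick in the localized form of \cite{EPS}. By Lemma \ref{lem:reg}, $h$ is smooth. Near a boundary point choose an analytic trivialization, and analytic coordinates centered at the point in which $\oM=\{x_{2n}\geq0\}$. Move the first order part of $\Box$ into $N$. The function $u_0(x)=P(\varepsilon x)$ then solves
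\begin{equation}\label{eq:scaled}
a^{ij}(\varepsilon x)\,\partial_{x_i}\partial_{x_j}u-\varepsilon^2N(\varepsilon x,u,Du/\varepsilon)=0,
\end{equation}
an equation with analytic coefficients. Fix a smoothly bounded domain $G$ between the half balls $B_1^+$ and $B_2^+$. As $\varepsilon\to0$, the linearization of \eqref{eq:scaled} at $u_0$ tends to $a^{ij}(0)\partial_{x_i}\partial_{x_j}$, in the norm of operators $C^{2,\alpha}(\overline G,\End V)\to C^{0,\alpha}(\overline G,\End V)$. By \eqref{eq:iso} we can fix $\varepsilon$ so small that the linearized Dirichlet problem is an isomorphism.

Let $\chi\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$. For small $b\in\mathbb R^{2n-1}\times\{0\}$, the map $\Theta_b(x)=x+\chi(x)b$ is a diffeomorphism of $\overline G$. The function $u_b=u_0\circ\Theta_b$ solves the pullback of \eqref{eq:scaled}, whose coefficients are analytic in $b$ as elements of $C^{0,\alpha}$. The boundary value $u_b|_{\partial G}\in C^{2,\alpha}$ is also analytic in $b$, because it varies only on the flat part of $\partial G$, where it equals $F(\varepsilon\Theta_b)$. Since $b\mapsto u_b\in C^{2,\alpha}$ is continuous, the analytic implicit function theorem shows that it is analytic. Writing $D'$ for tangential derivatives, we obtain
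\begin{equation}\label{eq:tang}
\|D'^\gamma P\|+\|D'^\gamma\partial_{x_{2n}}P\|\leq C^{|\gamma|+1}\gamma!
\end{equation}
for all multi-indices $\gamma$, on a half neighborhood of $0$. At an interior point the same argument, with full balls and $b\in\mathbb R^{2n}$, already proves analyticity.

For the normal derivatives, solve \eqref{eq:N} for $\partial^2_{x_{2n}}P$. At any $x$ in a smaller half neighborhood, the Taylor coefficients of $P$ obey the Cauchy--Kovalevskaya recursion, with Cauchy data on the horizontal hyperplane through $x$. Expand $P^{-1}$ in a Neumann series about $P(x)$. The recursion then involves only sums and products, and the norm is submultiplicative. Hence the norms of the Taylor coefficients are dominated by the coefficients of the solution of a scalar analytic majorant problem. By \eqref{eq:tang}, this problem can be chosen independently of $x$. So $\|D^\gamma P(x)\|\leq C^{|\gamma|+1}\gamma!$ for all derivatives, uniformly in $x$, and $P$ is analytic up to the boundary.
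\end{proof}

We turn to existence. For a unital $C^*$-subalgebra $\cA\subset\End V$, let $\cA^+=\cA\cap\End^+V$, and let $\cA^{\rm sa}$ be the space of self-adjoint elements.

\begin{lem}\label{lem:ball}
Let $B$ be a ball whose closure lies in a holomorphic chart of $M$. Every $F\in C(\partial B,\cA^+)$ extends to a $P\in C(\overline B,\cA^+)$ that is HYM on $B$.
\end{lem}

\begin{proof}
We apply the preceding results with $\oM=\overline B$. Assume first that $F$ is smooth, and put $F_t=(1-t)\mathrm{Id}+tF$. Let $T$ be the set of $t\in[0,1]$ for which $F_t$ has a HYM extension $P_t\in C^{2,\alpha}(\overline B,\cA^+)$ and
\[
L_{P_t}:\{\eta\in C^{2,\alpha}(\overline B,\cA^{\rm sa}):\eta|_{\partial B}=0\}\to C^{0,\alpha}(\overline B,\cA^{\rm sa})
\]
is invertible. By \eqref{eq:iso}, $0\in T$. The set $T$ is open, by the inverse function theorem for $P\mapsto(-PK^P,P|_{\partial B})$ and because invertibility is an open condition.

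Let $T\ni t_\nu\to t$. By \eqref{eq:contr}, the $P_{t_\nu}$ converge uniformly to some $P\in C(\overline B,\cA^+)$. By Lemma \ref{lem:reg} they are bounded in $C^{3,\alpha}$, so by interpolation they converge in $C^{2,\alpha}$. Thus $P$ is a HYM extension of $F_t$, and $L_{P_{t_\nu}}\to L_P$ in norm. The inverses of $L_{P_{t_\nu}}$ are uniformly bounded by Lemma \ref{lem:lin}, so $L_P$ is invertible. Hence $T$ is closed, and $1\in T$.

A continuous $F$ is a uniform limit of smooth maps into $\cA^+$. Their extensions converge uniformly by \eqref{eq:contr}, and the limit is HYM by Corollary \ref{cor:lim}.
\end{proof}

The next lemma is the sweeping. In finite rank a statement of this kind was obtained by Ni and Ren \cite{NR}, by different means.

\begin{lem}\label{lem:sweep}
Let $h_0$ be a $C^2$ metric on $E|_\Omega$. Suppose $\phi_0\in C^2(\Omega)$ satisfies $\phi_0\geq0$ and $\Box\phi_0\leq-|K^{h_0}|$. Then $E|_\Omega$ has a HYM metric $h$ with $d(h,h_0)\leq\phi_0$.
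\end{lem}

\begin{proof}
Cover $\Omega$ by countably many relatively compact coordinate balls, with $E$ holomorphically trivial near the closure of each. List them as $U_1,U_2,\dots$, so that each occurs infinitely often. Define continuous $h_\nu$ and $\phi_\nu$ recursively. Outside $U_\nu$ they equal $h_{\nu-1}$ and $\phi_{\nu-1}$. Inside $U_\nu$ they are the HYM extension (Lemma \ref{lem:ball}) and the harmonic extension of their values on $\partial U_\nu$. Clearly $\phi_\nu\geq0$. We claim that
\begin{equation}\label{eq:claim}
d(h_\nu,h')-\phi_\nu\ \text{ is subharmonic, for every HYM metric $h'$ over an open subset of $\Omega$.}
\end{equation}

For $\nu=0$ this follows from Lemma \ref{lem:max}. Assume it for $\nu-1$, and take $h'=h_\nu|_{U_\nu}$. Then $d(h_{\nu-1},h_\nu)-\phi_{\nu-1}+\phi_\nu$ is subharmonic in $U_\nu$ and vanishes outside. Therefore
\begin{equation}\label{eq:tele}
d(h_{\nu-1},h_\nu)\leq\phi_{\nu-1}-\phi_\nu\quad\text{on }\Omega.
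\end{equation}
For general $h'$, the triangle inequality now gives
\[
d(h_\nu,h')-\phi_\nu\geq d(h_{\nu-1},h')-\phi_{\nu-1},
\]
with equality outside $U_\nu$. Inside $U_\nu$ the left side is subharmonic by Lemma \ref{lem:max}. At a point outside $U_\nu$, a function touching the left side from above also touches the right side from above. This proves \eqref{eq:claim}, and with it \eqref{eq:tele}, for all $\nu$.

By \eqref{eq:tele} the $\phi_\nu$ decrease. On each ball of the cover infinitely many of them are harmonic. So by Harnack's theorem and monotonicity they converge locally uniformly. Summing \eqref{eq:tele} shows that the $h_\nu$ converge locally uniformly to a metric $h$ with $d(h,h_0)\leq\phi_0$. On each ball infinitely many $h_\nu$ are HYM, so $h$ is HYM by Corollary \ref{cor:lim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wiener}]
Uniqueness follows from \eqref{eq:contr}. For any domain put
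\[
\psi_\Omega=\psi-\cH[\psi|_{\partial\Omega}].
\]
This function is bounded and nonnegative, and $\Box\psi_\Omega=-1$. If $\Omega$ is regular, it tends to $0$ at $\partial\Omega$.

Suppose $\Omega$ is regular, and let $F$ be the restriction of a smooth metric $h_0$ on $E\to\oM$. Lemma \ref{lem:sweep}, with $\phi_0=\psi_\Omega\max|K^{h_0}|$, gives the required extension. By a partition of unity, any continuous $F$ is a uniform limit of such restrictions. The corresponding extensions converge uniformly by \eqref{eq:contr}, and Corollary \ref{cor:lim} applies.

Conversely, suppose all continuous metrics extend, and let $f\in C(\partial\Omega,\mathbb R)$. Choose any $F$, and let $h,h'$ extend $e^fF$ and $F$. By Lemma \ref{lem:max}, $\lambda(h,h')$ is subharmonic and $-\lambda(h',h)$ is superharmonic. Both are continuous on $\overline\Omega$ and equal $f$ on $\partial\Omega$. The Perron solution for $f$ lies between them, so it has boundary values $f$.
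\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The domain $\Omega=M$ is regular, so Theorem \ref{thm:wiener} gives existence and uniqueness. Parts (a) and (b) are Lemmas \ref{lem:reg} and \ref{lem:an}. In (c), the smooth approximations of $F$ can be chosen with values in $\cA^+$. This property is preserved by Lemma \ref{lem:ball} and by each of the norm limits taken above.
\end{proof}

\section{Measurable boundary values}\label{sec:meas}

Now $V$ is separable and the bundle is trivial. A measurable $F$ can in general be approximated by continuous data only in the strong topology, so \eqref{eq:contr} no longer suffices. Instead we use parallel transport along random paths, which plays the role of $H^{-1}$ in the factorization $P=H^*H$. The underlying notion of holomorphic random variable is due to Varopoulos \cite{Va}; see also \cite{Mu}.

Let $z_t$ be the diffusion generated by $\Box$ and started at $x\in\Omega$, with filtration $\mathcal F_t$. Let $\tau$ be its exit time from $\Omega$. Then $\bE\tau\leq\psi(x)$, and $z_\tau$ has law $\mu_x$. Let $\tau_m\uparrow\tau$ be the exit times from an exhaustion of $\Omega$ by relatively compact smooth domains. In a holomorphic chart the $z_t^i$ are local martingales, with
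\begin{equation}\label{eq:ito}
dz^i\,dz^j=0,\qquad dz^i\,d\bar z^j=g^{i\bar j}dt.
\end{equation}
Hence the It\^o integral $\int\xi_i\,dz^i$ of a predictable $V$-valued $(1,0)$-covector does not depend on the charts. For stochastic calculus in Hilbert space, see \cite{DZ}. We use the following classical facts about $\phi\in L^1(\partial\Omega)$.
\begin{enumerate}
\item[(i)] The process $\cH[\phi](z_t)$, $t<\tau$, continued by $\phi(z_\tau)$ for $t\geq\tau$, is a continuous uniformly integrable martingale. In particular its paths are bounded.
\item[(ii)] If $\Omega=M$, then $\cH[\phi]$ has nontangential limit $\phi$ almost everywhere, and every harmonic $u$ with $|u|\leq\cH[\phi]$ equals $\cH[\phi']$ for some $\phi'\in L^1$. These are the theorems of Fatou and Herglotz; see \cite{An}.
\end{enumerate}

We say that a HYM metric $P$ \emph{solves for} $F$ if $\|\log F\|\in L^1$ and \eqref{eq:outer} holds. Taking the supremum over unit vectors then gives
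\begin{equation}\label{eq:dom}
\|\log P\|\leq\cH\big[\|\log F\|\big].
\end{equation}
Fix a countable dense subspace $V_0\subset V$ over $\mathbb Q(\sqrt{-1})$.

\begin{lem}\label{lem:bv}
If $P$ solves for $F$, then almost surely $P(z_t)\to F(z_\tau)$ strongly as $t\uparrow\tau$. If $\Omega=M$, then $P$ has strong nontangential limit $F$ almost everywhere.
\end{lem}

\begin{proof}
Consider either mode of approach, to a boundary point $y$. Outside a null set, (i) or (ii) shows that $P^{\pm1}$ stay bounded and that
\[
\limsup\gen{P^{\pm1}v,v}\leq\gen{F(y)^{\pm1}v,v}
\]
for all $v\in V_0$, hence for all $v\in V$. Take $w=F(y)v$ in \eqref{eq:q}. We get $\limsup q_{v,w}\leq0$, so $Pv\to w$.
\end{proof}

Given a HYM metric $P$ and $v\neq0$, let $s_t$, $0\leq t<\tau$, solve the linear equation
\begin{equation}\label{eq:sde}
ds=-A_i^P(z_t)\,s\,dz^i,\qquad s_0=v.
\end{equation}
Its coefficients are bounded up to each $\tau_m$. For smooth $\eta=\eta^*$, It\^o's formula, \eqref{eq:ito}, and $K^P=0$ give
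\begin{align}
d\gen{\eta s,s}&=2\operatorname{Re}\big(\gen{(\eta_i-\eta A^P_i)s,s}\,dz^i\big)+\gen{(L_P\eta)s,s}\,dt,\label{eq:ito1}\\
d(Ps)&=P_{\bar j}s\,d\bar z^j.\label{eq:ito2}
\end{align}
Taking $\eta=P$ shows that $\gen{P(z_t)s_t,s_t}=\gen{P(x)v,v}$ for all $t<\tau$. If $P$ solves for $F$, then \eqref{eq:dom} and (i) show that the local martingale $s_t$ has bounded paths. Stopped when $\|s_t\|$ reaches $N>\|v\|$, it is a bounded martingale in a Hilbert space, and so converges. Since $N$ is arbitrary, $s_\tau=\lim_{t\uparrow\tau}s_t$ exists in norm almost surely.

\begin{lem}\label{lem:comp}
If $P$ solves for $F$, $Q$ solves for $G$, and $G\leq F$ almost everywhere, then $Q\leq P$.
\end{lem}

\begin{proof}
With $s$ as in \eqref{eq:sde}, put
\[
Y_t=\log\gen{Q(z_t)s_t,s_t}-\log\gen{P(z_t)s_t,s_t}.
\]
The second term is constant. By \eqref{eq:ito1} and \eqref{eq:LPQ}, the drift of the first is the right side of \eqref{eq:CS}, with $s_t$ in place of $v$ and $K^Q=0$. It is therefore nonnegative. Moreover $|Y_t|\leq\cH[\|\log F\|+\|\log G\|](z_t)$ by \eqref{eq:dom}. So $Y_{\tau_m}$ is a uniformly integrable submartingale. By Lemma \ref{lem:bv},
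\[
\log\frac{\gen{Q(x)v,v}}{\gen{P(x)v,v}}=Y_0\leq\bE\log\frac{\gen{G(z_\tau)s_\tau,s_\tau}}{\gen{F(z_\tau)s_\tau,s_\tau}}\leq0.\qedhere
\]
\end{proof}

In the Hilbert space of square integrable $V$-valued random variables, let $H^2_x$ be the closed subspace of all $v+\int_0^\tau\xi_i\,dz^i$, where $v\in V$ and $\bE\int_0^\tau\|\xi\|^2dt<\infty$. Let $\Pi$ be the orthogonal projection onto it. If $\kappa^{-1}\leq F\leq\kappa$, define the Toeplitz operator $T_F$ on $H^2_x$ by $T_FX=\Pi(F(z_\tau)X)$. It satisfies $\kappa^{-1}\leq T_F\leq\kappa$.

\begin{lem}\label{lem:toep}
If $\kappa^{-1}\leq F\leq\kappa$ and $P$ solves for $F$, then $P(x)^{-1}w=\bE\,(T_F^{-1}w)$ for all $w\in V$.
\end{lem}

\begin{proof}
Take $v=P(x)^{-1}w$ in \eqref{eq:sde}. Both $s$ and $Ps$ are bounded martingales. So $s_\tau\in H^2_x$ and $\bE s_\tau=v$. By \eqref{eq:ito2} and Lemma \ref{lem:bv},
\[
F(z_\tau)s_\tau=w+\int_0^\tau P_{\bar j}s\,d\bar z^j.
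\]
The integral is orthogonal to $H^2_x$, since it has mean zero and $dz^idz^j=0$. Thus $T_Fs_\tau=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meas}]
(a) Uniqueness follows from Lemma \ref{lem:comp}. For existence we will use the following observation. Suppose $P_\nu$ solves for $F_\nu$, and the $\|\log F_\nu\|$ have a common integrable majorant. Suppose also that $F_\nu\to F$ strongly almost everywhere and $P_\nu\to P$ strongly at each point. Then $P$ solves for $F$, by \eqref{eq:dom}, Corollary \ref{cor:lim}, and dominated convergence in \eqref{eq:outer}.

First let $F$ be the restriction of a smooth $P_0:\oM\to\End^+V$. Lemma \ref{lem:sweep} gives a HYM metric $P$ with $d(P,P_0)\leq C\psi_\Omega$. By (i), $\psi_\Omega(z_t)\to0$, so $P(z_t)\to F(z_\tau)$ in norm almost surely. The functions $\log\gen{P^{\pm1}v,v}$ are bounded and subharmonic. Taking expectations at $\tau_m$ and letting $m\to\infty$ gives \eqref{eq:outer}.

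Next let $\kappa^{-1}\leq F\leq\kappa$. There are smooth $F_\nu:\oM\to\End^+V$, with the same bounds, that converge to $F$ strongly almost everywhere on $\partial\Omega$. To construct them, fix a harmonic measure and average $F$ over the cells of increasing finite partitions that generate the Borel sets. Applied to any $v$, these averages converge to $Fv$ in $L^2$. Replace the indicator functions of the cells by smooth partitions of unity sufficiently close to them in $L^2$. Then pass to a subsequence that converges almost everywhere for every $v\in V_0$.

Let $P_\nu$ solve for $F_\nu$. For each $x$, dominated convergence gives $T_{F_\nu}\to T_F$ strongly. Because of the uniform lower bound, $T_{F_\nu}^{-1}\to T_F^{-1}$ strongly. By Lemma \ref{lem:toep}, $P_\nu(x)^{-1}$ converges strongly. As $\kappa^{-1}\leq P_\nu\leq\kappa$, so does $P_\nu(x)$. The limit solves for $F$.

For general $F$ and positive integers $a,b$, define $F_{a,b}=\min(\max(F,1/a),b)$ by the functional calculus. Then $\|\log F_{a,b}\|\leq\|\log F\|$. By Lemma \ref{lem:comp}, the solutions $P_{a,b}$ increase with $b$ and decrease with $a$. By \eqref{eq:dom}, they and their inverses are locally uniformly bounded. So the strong limit $\lim_a\lim_bP_{a,b}$ exists. By two applications of the observation, it solves for $F$.

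(b) In view of \eqref{eq:dom} and Lemma \ref{lem:bv}, only surjectivity remains. Let $P$ be HYM with $\|\log P\|\leq\cH[\phi]$. For $0\neq v\in V_0$, the function $p_v^\pm=\log\gen{P^{\pm1}v,v}$ is subharmonic, and $|p_v^\pm|\leq\cH[\phi]+C_v$. By (ii), its least harmonic majorant is $\cH[\phi^\pm_v]$ for some $\phi_v^\pm\in L^1$. The sequence $(\cH[\phi_v^\pm]-p_v^\pm)(z_{\tau_m})$ is a nonnegative supermartingale whose mean tends to $0$. Hence, almost surely,
\begin{equation}\label{eq:weak}
\gen{P(z_{\tau_m})^{\pm1}v,v}\to\exp\phi_v^\pm(z_\tau),\qquad 0\neq v\in V_0.
\end{equation}
Also $\limsup\|\log P(z_{\tau_m})\|\leq\phi(z_\tau)$. By polarization, there is a weakly measurable $F$ with $\|\log F\|\leq\phi$ and $\phi_v^+=\log\gen{Fv,v}$ almost everywhere, and $P(z_{\tau_m})\to F(z_\tau)$ weakly almost surely.

We show that this convergence is strong. Let $N>\cH[\phi](x)$. Let $\sigma$ be the first time before $\tau$ at which $\cH[\phi](z_t)$ reaches $N$, and $\sigma=\tau$ if there is none. The operators $X_m=P(z_{\min(\tau_m,\sigma)})$ are bounded by $e^N$ and converge weakly to some $X$. Define $Z_m$ by $Z_mv=\bE(Xv\,|\,\mathcal F_{\tau_m})$. Each $\gen{X_mv,v}$ is a bounded submartingale, so $0\leq Z_m-X_m\leq e^N$. By martingale convergence in $V$, almost surely $Z_mv\to Xv$ for all $v\in V_0$. Consequently
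\[
\|(Z_m-X_m)v\|^2\leq e^N\gen{(Z_m-X_m)v,v}\to0,
\]
and $X_m\to X$ strongly. On almost every path $\sigma=\tau$ once $N$ is large. So $P(z_{\tau_m})\to F(z_\tau)$ strongly almost surely.

The inverses are bounded along almost every path, so they converge strongly too. Comparing with \eqref{eq:weak} gives $\phi_v^-=\log\gen{F^{-1}v,v}$. The inequalities $p_v^\pm\leq\cH[\phi_v^\pm]$ are now exactly \eqref{eq:outer} for $v\in V_0$. They extend to all $v\neq0$ by dominated convergence. Thus $P$ solves for $F$.
\end{proof}

\begin{thebibliography}{WM}
\bibitem[An]{An} A. Ancona, \emph{Principe de Harnack \`a la fronti\`ere et th\'eor\`eme de Fatou pour un op\'erateur elliptique dans un domaine lipschitzien}, Ann. Inst. Fourier \textbf{28} (1978), 169--213.
\bibitem[BS]{BS} S. Bando and Y.-T. Siu, \emph{Stable sheaves and Einstein--Hermitian metrics}, in Geometry and Analysis on Complex Manifolds, World Scientific, 1994, 39--50.
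\bibitem[CS]{CS} R. Coifman and S. Semmes, \emph{Interpolation of Banach spaces, Perron processes, and Yang--Mills}, Amer. J. Math. \textbf{115} (1993), 243--278.
\bibitem[DZ]{DZ} G. Da Prato and J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, Cambridge Univ. Press, 1992.
\bibitem[Dev]{Dev} A. Devinatz, \emph{The factorization of operator valued functions}, Ann. of Math. \textbf{73} (1961), 458--495.
\bibitem[Don]{Don} S. K. Donaldson, \emph{Boundary value problems for Yang--Mills fields}, J. Geom. Phys. \textbf{8} (1992), 89--122.
\bibitem[Dou]{Dou} R. G. Douglas, \emph{On factoring positive operator functions}, J. Math. Mech. \textbf{16} (1966), 119--126.
\bibitem[EPS]{EPS} J. Escher, J. Pr\"uss, and G. Simonett, \emph{A new approach to the regularity of solutions for parabolic equations}, in Evolution Equations, Dekker, 2003, 167--190.
\bibitem[GH]{GH} D. Gilbarg and L. H\"ormander, \emph{Intermediate Schauder estimates}, Arch. Rational Mech. Anal. \textbf{74} (1980), 297--318.
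\bibitem[GT]{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem[He]{He} E. Heinz, \emph{On certain nonlinear elliptic differential equations and univalent mappings}, J. Analyse Math. \textbf{5} (1956/57), 197--272.
\bibitem[L1]{L1} L. Lempert, \emph{A maximum principle for Hermitian (and other) metrics}, Proc. Amer. Math. Soc. \textbf{143} (2015), 2193--2200.
\bibitem[L2]{L2} L. Lempert, \emph{Noncommutative potential theory}, Anal. Math. \textbf{43} (2017), 603--627.
\bibitem[LM]{LM} Y. Liu and B. Ma, \emph{Towards an infinite dimensional Narasimhan--Seshadri theorem}, arXiv:2612.03248.
\bibitem[Mu]{Mu} P. F. X. M\"uller, \emph{Hardy Martingales}, Cambridge Univ. Press, 2022.
\bibitem[NR]{NR} L. Ni and H. Ren, \emph{Hermitian--Einstein metrics for vector bundles on complete K\"ahler manifolds}, Trans. Amer. Math. Soc. \textbf{353} (2001), 441--456.
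\bibitem[Sl]{Sl} Z. S\l odkowski, \emph{Complex interpolation of normed and quasinormed spaces in several dimensions. II}, Trans. Amer. Math. Soc. \textbf{317} (1990), 255--285.
\bibitem[Va]{Va} N. Th. Varopoulos, \emph{The Helson--Szeg\H{o} theorem and $A_p$-functions for Brownian motion and several variables}, J. Funct. Anal. \textbf{39} (1980), 85--121.
\bibitem[WM]{WM} N. Wiener and P. Masani, \emph{The prediction theory of multivariate stochastic processes. I}, Acta Math. \textbf{98} (1957), 111--150.
\bibitem[Wu]{Wu} K.-R. Wu, \emph{A Dirichlet problem in noncommutative potential theory}, Michigan Math. J. \textbf{69} (2020), 369--380.
\bibitem[Zh]{Zh} X. Zhang, \emph{Hermitian--Einstein metrics on holomorphic vector bundles over Hermitian manifolds}, J. Geom. Phys. \textbf{53} (2005), 315--335.
\end{thebibliography}

\end{document}
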